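# The critical point of spread-out lattice trees and lattice animals in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawamoto and Sakai proved that the critical point of range-$L$ lattice trees and lattice animals on $\mathbb Z^d$ is $1/e+CL^{-d}+O(L^{-d-1})$ when $d>8$. We determine the leading correction to $1/e$ in every dimension. Their formula holds exactly when $d\ge5$. For $d=4$ the correction is an explicit multiple of $L^{-4}\log L$. For $d\le3$ it is asymptotic to a positive multiple of $L^{-4d/(8-d)}$, and for $d=2$ the constant is given by the first zero of the Airy function. The proofs do not use the lace expansion.

## 1. Introduction

Fix a norm $\|\cdot\|$ on $\mathbb R^d$. Let $\Lambda=\{x\in\mathbb Z^d:0<\|x\|\le L\}$, $N=|\Lambda|$ and $D=N^{-1}\mathbf 1_\Lambda$. Join $x,y\in\mathbb Z^d$ when $x-y\in\Lambda$. A *lattice animal* is a finite connected subgraph $A=(V_A,E_A)$ of this graph, and a *lattice tree* is an animal without cycles. We say *cluster* for a tree or an animal, according to the model. Put $\alpha=0$ for trees and $\alpha=1$ for animals.

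A cluster has weight $w(A)=w_p(A)=(p/N)^{|E_A|}$. Let $\tau_q(x_1,\dots,x_q)$ be the total weight of the clusters containing $x_1,\dots,x_q$, and set
$$g=g_p=\tau_1(0),\qquad \tau(x)=\tau_2(0,x),\qquad \chi=\sum_x\tau(x).$$
The critical point $p_c\in(0,\infty)$ is the common radius of convergence of $g$ and $\chi$.

Let $U$ be the uniform density on $\{x\in\mathbb R^d:\|x\|\le1\}$, let $\Sigma$ be its covariance matrix, and put
$$\gamma=(2\pi)^{-d/2}(\det\Sigma)^{-1/2}.$$
For the supremum norm, $\gamma=(3/(2\pi))^{d/2}$.

### Previous results

Penrose [13] proved that $p_c=1/e+O(L^{-2d/7}\log L)$ in all dimensions. Mejía Miranda and Slade [11] gave another proof that $p_c\to1/e$ for $d>8$. Using the lace expansion, Kawamoto and Sakai [10] proved that, for $d>8$,
$$p_c=\frac1e+\Bigg(\sum_{k\ge2}\frac{k+1}{2e}U^{*k}(0)-\frac{\alpha}{2e^2}\sum_{k\ge3}U^{*k}(0)\Bigg)L^{-d}+O(L^{-d-1}).\tag{1.1}$$
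The recent approach to lattice trees in [7] avoids the lace expansion but also requires $d>8$. To my knowledge, Penrose's estimate has remained the best one for $d\le8$.

### The new result

**Theorem.** For both models, the following hold as $L\to\infty$.

**(a)** If $d\ge5$, then (1.1) holds. More precisely,
$$p_c=\frac1e+\sum_{k\ge2}\frac{k+1}{2e}D^{*k}(0)-\frac{\alpha}{2e^2}\sum_{k\ge3}D^{*k}(0)+
\begin{cases}O(L^{-20/3})&d=5,\\ O(L^{-12}\log^2L)&d=6,\\ O(L^{-2d})&d\ge7.\end{cases}\tag{1.2}$$

**(b)** If $d=4$, then
$$p_c=\frac1e+\frac\gamma e\,L^{-4}\log L+O(L^{-4}).$$

**(c)** If $d\le3$, then
$$p_c=\frac1e+\frac{\kappa_d+o(1)}{e}\,\big(\gamma L^{-d}\big)^{4/(8-d)}.$$
The constant $\kappa_d\in(0,\infty)$, defined in (5.4), depends on neither the norm nor the model. Moreover,
$$\kappa_2=2^{-1/3}\xi_1=1.8557\ldots,$$
where $0>-\xi_1>-\xi_2>\cdots$ are the zeros of the Airy function $\mathrm{Ai}$.

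The corrections in dimensions $1,2,3$ are thus of order $L^{-4/7}$, $L^{-4/3}$ and $L^{-12/5}$. Parts (b) and (c) show that $L^d(p_c-1/e)\to\infty$ for $d\le4$, so the range of dimensions in (a) is optimal.

The theorem is new for every $d\le8$. For $d>8$, (1.2) also follows from Lemmas 2.1, 3.1 and 4.1 of [10], and only the proof is new. I have no closed form for $\kappa_1$ or $\kappa_3$.

### Method and credits

Kawamoto and Sakai expand $g$ at the point where $pg=1$, by inclusion–exclusion as in [12]. Section 3 adapts their calculation to the point $p_\mu$ where $pg=e^{-\mu}<1$. There every diagram is finite in every dimension. Section 4 replaces the lace expansion: by giving a backbone a drift and using convexity in $\log p$, we show that $p_c-p_\mu=O(\mu^2)$ for suitable $\mu$. This proves (a) and (b).

For (c), we compare clusters with tree-indexed random walk, as in [3]. Section 5 computes the limiting probability that this walk is injective, and Section 6 shows that its decay rate determines $p_c$. An Airy crossover function for planar branched polymers appears in work of Cardy [6] and Imbrie [8] based on dimensional reduction, which is exact for special continuum models [5]. Our lattice models are not of that form, and we identify the limit by graph enumeration.

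Besides textbook facts, we use three published results, and only for (c).

* **(E1)** A uniform labelled tree on $n$ vertices has diameter at least $h$ with probability at most $Ce^{-ch^2/n}$ [1].
* **(E2)** Let $\mathcal B$ be the area under the normalized Brownian excursion. For fixed $k\ge0$, the number of connected graphs on $n$ labelled vertices with $n-1+k$ edges is asymptotic to $n^{n-2+3k/2}\,\mathbb E\mathcal B^k/k!$ (Wright, Spencer; see [9, (35)–(36)]).
* **(E3)** The function $\mathbb Ee^{-t\mathcal B}$ is entire, and for $t>0$ it equals $\sqrt{2\pi}\,t\sum_{j\ge1}\exp(-2^{-1/3}\xi_jt^{2/3})$ (Darling, Louchard; see [9, (79)–(80)]).

Throughout, $L$ is large and $\beta=L^{-d}\asymp1/N$. Constants depend only on $d$ and the norm unless stated otherwise. Products of functions are pointwise, $\delta=\mathbf 1_{\{0\}}$, and $\langle\cdot,\cdot\rangle$ is the inner product of $\ell^2(\mathbb Z^d)$.

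## 2. Preliminaries

Let $\varphi_L(\theta)=\sum_xD(x)e^{i\theta\cdot x/L}$, and let $\varphi$ be the characteristic function of $U$.

**Lemma 1.** For $\theta\in[-\pi L,\pi L]^d$,
$$|\varphi_L(\theta)-\varphi(\theta)|\le C|\theta|^2/L,\qquad|\varphi_L(\theta)|\le(1+c|\theta|^2)^{-1/2}.\tag{2.1}$$
For $k\ge1$, we have $u_k:=\|D^{*k}\|_\infty\le C\beta k^{-d/2}$. For $k\ge2$,
$$D^{*k}(0)=\beta U^{*k}(0)+O(\beta L^{-1}k^{-d/2}),\qquad U^{*k}(0)=\gamma k^{-d/2}\big(1+O(1/k)\big).\tag{2.2}$$

*Proof.* The first bound is the Riemann-sum error for $1-\cos(\theta\cdot x)$ on a convex body.

Summing geometric series along lines in the direction of the largest coordinate of $\theta$ gives $|\varphi_L(\theta)|\le C/|\theta|$. This proves the second bound for large $|\theta|$. On a bounded set it follows from the first bound, since there $|\varphi(\theta)|\le1-c|\theta|^2$. Letting $L\to\infty$ shows that $\varphi$ satisfies the second bound on all of $\mathbb R^d$.

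It follows that
$$\big|\varphi_L^k\mathbf 1_{[-\pi L,\pi L]^d}-\varphi^k\big|\le CkL^{-1}|\theta|^2(1+c|\theta|^2)^{-(k-1)/2}.$$
For $k\ge d+4$, Fourier inversion now gives the bound on $u_k$ and the first part of (2.2). For the remaining $k$, use $u_k\le1/N$, and count lattice points in the $L$-dilate of the convex body $\{\|x_1\|,\dots,\|x_{k-1}\|,\|\sum x_i\|\le1\}$. The last estimate is Laplace's method applied to $\int\varphi^k$. ∎

### Tree-graph bounds

For $q\ge2$, let $\mathbb S_q$ be the set of *shapes*: trees with $q$ labelled leaves whose other vertices have degree 3. There are $(2q-5)!!$ shapes, each with $2q-3$ edges. Any tree spanned by $q$ marked vertices is obtained from a shape by replacing its edges by paths of length at least $0$.

When $\lambda:=pg<1$, put
$$G=\sum_{k\ge0}\lambda^kD^{*k},\qquad G_r=G^{*r},\qquad G_r^+=G_r-\delta,\qquad H=G_1^+=\lambda D*G.$$
Comparing coefficients shows that $\lambda D*G_r\le G_r^+$. The next lemma is a standard tree-graph inequality (compare [2, 4]).

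**Lemma 2.** If $\lambda<1$, then
$$\tau_q(x_1,\dots,x_q)\le g\sum_{\sigma\in\mathbb S_q}\ \sum_{y}\ \prod_{\{v,v'\}\in E_\sigma}G(y_v-y_{v'}).\tag{2.3}$$
Here leaf $i$ is placed at $x_i$, and the positions of the other vertices are summed over $\mathbb Z^d$. Moreover $p<p_c$, and for trees $\log(p_c/p)\ge(1-\lambda)^2/2$.

*Proof.* Fix a lattice tree $S$. Given a cluster $A\supset S$, delete the edges of $S$. Assign each remaining component to the first vertex of $S$ that it contains, and assign the one-vertex cluster to every other vertex of $S$. This map is injective. Hence the clusters containing $S$ have total weight at most
$$(p/N)^{|E_S|}g^{|E_S|+1}=g(\lambda/N)^{|E_S|}.$$
Summing over the trees $S$ spanned by $x_1,\dots,x_q$ gives (2.3).

Consequently $\sum_{A\ni0}|V_A|^qw(A)\le g\,2^qq!\,(1-\lambda)^{-2q}$. So $\sum_{A\ni0}e^{t|V_A|}w(A)$ is finite for $t<(1-\lambda)^2/2$. The remaining claims follow because $|E_A|\le N|V_A|$ for animals and $|E_A|\le|V_A|$ for trees. ∎

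Lemma 2 and monotone convergence give $\lim_{p\uparrow p_c}pg_p\ge1$. So for each $\mu>0$ there is a unique $p_\mu<p_c$ with
$$p_\mu g_{p_\mu}=e^{-\mu}.$$
Since $g\ge1$, we have $p_\mu\le1$.

### Backbones

Let $\omega$ be a random walk from $0$ with step law $D$. Let $R_j=\omega_j+R_j'$, where the $R'_j$ are independent clusters containing $0$, with law $w/g$, independent of $\omega$. Let $\Omega_s$ be the event that $R_0,\dots,R_s$ are pairwise vertex-disjoint.

On $\Omega_s$, the first $s$ steps of the walk and $R_0,\dots,R_s$ form a cluster. In it, the walk is the only self-avoiding path from $0$ to $\omega_s$. The cluster and the endpoint therefore determine all the pieces, so
$$\tau(x)\ge g\sum_{s\ge0}\lambda^s\,\mathbb P(\omega_s=x,\ \Omega_s).\tag{2.4}$$
By (2.3), $\tau\le gG$. Summing over a common vertex gives, for $i<j$,
$$\mathbb P(R_i\text{ meets }R_j\mid\omega)\le G_2(\omega_j-\omega_i).\tag{2.5}$$
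A union bound in (2.4) now yields
$$0\le G-\tau/g\le G_2*(HG_2).\tag{2.6}$$

## 3. The one-point function

In this section $p=p_\mu$ and $\lambda=e^{-\mu}$, with $0<\mu\le1$. Define
$$\varepsilon=\varepsilon(\mu)=\beta\sum_{k\ge1}k^{2-d/2}e^{-\mu k}\asymp
\begin{cases}\beta\mu^{d/2-3}&d\le5,\\ \beta\log(2/\mu)&d=6,\\ \beta&d\ge7,\end{cases}\tag{3.1}$$
and
$$F(\mu)=\sum_{k\ge2}\frac{k+1}2e^{-\mu k}D^{*k}(0)-\frac\alpha{2e}\sum_{k\ge3}e^{-\mu k}D^{*k}(0).$$
By Lemma 1, $|F'(\mu)|\le C\varepsilon(\mu)$. One estimate controls all the error terms below.

**Lemma 3.** If $r_1,r_2,r_3\in\{1,2,3\}$ and $r_1+r_2+r_3\le6$, then
$$\sum_xG_{r_1}(x)G_{r_2}^+(x)G_{r_3}^+(x)\le C\varepsilon^2.$$

*Proof.* The coefficient of $\lambda^kD^{*k}$ in $G_r$ is at most $(k+1)^{r-1}$. Expand the three factors and sort the three lengths as $i\le j\le k$. Then $j\ge1$, and the product of the coefficients is at most $(j+1)(k+1)^2$. Also $\sum_xD^{*i}D^{*j}D^{*k}\le u_ju_k$. Summing over $i\le j$ gives the bound $C\big(\sum_{k\ge1}(k+1)^2\lambda^ku_k\big)^2\le C\varepsilon^2$. ∎

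**Proposition 4.** If $\mu\le1$ and $\varepsilon\le1$, then $\log g=1+O(\mu+\varepsilon)$ and
$$\log(ep_\mu)=F(\mu)+O(\mu^2+\varepsilon^2).$$

*Proof.* Write $z=p/N$. A *branch* is a pair $b=(R,Y)$, where $R$ is a cluster avoiding $0$ and $\emptyset\ne Y\subset V_R\cap\Lambda$. For trees we require $|Y|=1$. The weight of $b$ is $w(b)=z^{|Y|}w(R)$. Write $b\sim b'$ if the two clusters share a vertex; in particular $b\sim b$.

Deleting the origin identifies the clusters containing $0$ with the finite sets of pairwise disjoint branches. Put
$$n(b)=\sum_{b'\sim b}w(b'),\qquad J_i=\sum_bw(b)\,n(b)^{i-1}\quad(i=1,2,3).$$
These are finite because $n(b)\le J_1\le g$.

**Step 1: expansion of $\log g$.** Multiply every branch weight by $t\in[0,1]$. Let $\Xi(t)$ be the resulting total weight of sets of disjoint branches, so that $\Xi(0)=1$ and $\Xi(1)=g$. Under the associated probability measure, let $\pi_t(b)$ be the probability that no branch present meets $b$.

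The branch $b$ is present with probability $tw(b)\pi_t(b)$. Two distinct branches $b,b'$ are both present with probability at most $t^2w(b)w(b')$. Bonferroni's inequalities give first the lower bound, and then the upper bound, in
$$1-tn(b)\le\pi_t(b)\le1-t\sum_{b'\sim b}w(b')\big(1-tn(b')\big)+\tfrac12t^2n(b)^2.$$
Since $(\log\Xi)'(t)=\sum_bw(b)\pi_t(b)$, integration gives
$$0\le\log g-J_1+\tfrac12J_2\le\tfrac12J_3.\tag{3.2}$$

**Step 2: branch densities.** Let $\rho(x)$ be the total weight of the branches with $x\in V_R$, and let $\rho(x,x')$ be that of the branches with $x,x'\in V_R$. Let $\rho_1(x)$ be the part of $\rho(x)$ with $|Y|=1$.

A branch is determined by the first $y\in Y$ together with the cluster obtained from $R$ by adding the edges from $0$ to $Y\setminus\{y\}$, if there are any. Hence, by (2.3), $\rho\le pD*\tau\le H$ and
$$\rho(x,x')\le p\sum_yD(y)\tau_3(y,x,x')\le\sum_vH(v)G(x-v)G(x'-v).\tag{3.3}$$
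Also
$$\rho_1(x)=p\sum_yD(y)\big[\tau(x-y)-\tau_3(y,x,0)\big].$$
By (2.6) and the second inequality in (3.3),
$$H-\Delta\le\rho_1\le\rho\le H,\qquad\Delta:=\lambda D*G_2*(HG_2)+G*(HG).\tag{3.4}$$
Lemma 3 gives
$$\langle\lambda D,\Delta\rangle\le\langle H,\Delta\rangle\le\langle G_3^+,HG_2\rangle+\langle G_2^+,HG\rangle\le C\varepsilon^2.\tag{3.5}$$

**Step 3: $J_2$ and $J_3$.** We have $n(b)\le\sum_{x\in V_R}H(x)$. So (3.3) and Lemma 3 give
$$J_3\le\sum_vH(v)\,(G*H)(v)^2\le C\varepsilon^2.$$
Inclusion–exclusion over the common vertices of two branches gives
$$0\le\langle\rho,\rho\rangle-J_2\le\tfrac12\sum_{x\ne x'}\rho(x,x')^2\le\tfrac12\langle H*H,\,G_2^2-\delta\rangle\le\langle G_2^+,G_2G_2^+\rangle\le C\varepsilon^2.$$
Here we inserted (3.3) twice, with summation variables $v,v'$. The term $\delta$ can be subtracted because $x=x'=v=v'$ is excluded.

By (3.4), $0\le H^2-\rho^2\le2H\Delta$. With (3.5), this shows
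$$J_2=\langle H,H\rangle+O(\varepsilon^2)=\sum_{k\ge2}(k-1)\lambda^kD^{*k}(0)+O(\varepsilon^2).$$

**Step 4: $J_1$.** Let $a_j$ be the total weight of the branches with $|Y|=j$. Then $a_1=\lambda-\langle\lambda D,\tau/g\rangle$. By (2.6), replacing $\tau/g$ by $G$ costs at most $\langle G_2^+,HG_2\rangle\le C\varepsilon^2$. Thus
$$a_1=\lambda-\sum_{k\ge2}\lambda^kD^{*k}(0)+O(\varepsilon^2).$$
For trees, $J_1=a_1$.

For animals, $a_j=z^j\sum_{R\not\ni0}\binom{|V_R\cap\Lambda|}jw(R)$. Hence, by (3.4) and (3.5),
$$2a_2+za_1=z\sum_{x\in\Lambda}\rho_1(x)=g^{-1}\langle\lambda D,\rho_1\rangle=g^{-1}\sum_{k\ge2}\lambda^kD^{*k}(0)+O(\varepsilon^2).$$
Since $D^{*2}(0)=1/N\le C\varepsilon$, the term $za_1$ equals the $k=2$ term up to $O(\varepsilon^2)$. Finally, $\binom rj\le\binom r3N^{j-3}/(j-3)!$ for $r\le N$ and $j\ge3$. So (2.3) and Lemma 3 give
$$\sum_{j\ge3}a_j\le e^pa_3\le C\sum_vH(v)^3\le C\varepsilon^2.$$

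**Conclusion.** Substituting into (3.2),
$$\log g=\lambda-\sum_{k\ge2}\frac{k+1}2\lambda^kD^{*k}(0)+\frac\alpha{2g}\sum_{k\ge3}\lambda^kD^{*k}(0)+O(\varepsilon^2).$$
Both sums are $O(\varepsilon)$, so $\log g=1+O(\mu+\varepsilon)$. Replacing $1/g$ by $1/e$ therefore costs $O(\mu\varepsilon+\varepsilon^2)$. The result follows from $\log(ep_\mu)=1-\mu-\log g$ and $1-\mu-e^{-\mu}=O(\mu^2)$. ∎

## 4. From $p_\mu$ to $p_c$

**Proposition 5.** There is $c_0>0$ such that, if $\mu\le c_0$ and $\varepsilon(\mu)\le c_0\mu$, then
$$0<\log(p_c/p_\mu)\le C\mu^2,\qquad\log(ep_c)=F(\mu)+O(\mu^2).$$

*Proof.* Let $W_s(p)$ be the total weight of the configurations consisting of an $s$-step walk from $0$ and pairwise disjoint clusters $R_j\ni\omega_j$, $0\le j\le s$. It is a power series in $p$ with nonnegative coefficients. As in (2.4), $W_s(p)\le\chi$ for all $p$, and $W_s(p)=g\lambda^s\mathbb P(\Omega_s)$ for $p<p_c$. We claim that
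$$W_s(p_\mu)\ge e^{-C_1\mu s}\quad\text{for all }s,\tag{4.1}$$
with $C_1$ independent of $c_0$ once $c_0$ is small.

Let $M(\theta)=\sum_xD(x)e^{\theta x_1/L}$. By symmetry of $D$, we have $1+c\theta^2\le M(\theta)\le e^{C\theta^2}$. Choose $\theta>0$ with $M:=M(\theta)=e^{\mu/2}$, so that $\theta^2\le C\mu$. Let $\widetilde{\mathbb P}$ be obtained from $\mathbb P$ by changing the step law to $D(x)e^{\theta x_1/L}/M$.

By (2.5), for $k\ge1$,
$$\widetilde{\mathbb P}(R_i\text{ meets }R_{i+k})\le\eta_k:=M^{-k}\sum_{j\ge0}(j+1)\lambda^j\sum_xe^{\theta x_1/L}D^{*k}(x)D^{*j}(x).$$
Bounding the longer convolution by its supremum shows that the inner sum is at most $M^{j\wedge k}u_{j\vee k}$. Therefore
$$\eta_k\le\sum_{j\ge0}(j+1)e^{-\mu(j+k)/2}u_{j\vee k}.$$
Put $r=e^{-\mu/4}$. Grouping terms by the value of $j\vee k$ and using (3.1), we obtain, for small $c_0$,
$$\sum_{k\ge1}\eta_kr^{-k}\le C\varepsilon(\mu/4)\le C'\varepsilon(\mu)\le1-r.\tag{4.2}$$

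We now use an induction in the style of the Lovász local lemma. Let $P_s=\widetilde{\mathbb P}(\Omega_s)$, with $P_{-1}=P_0=1$. The event that $R_{s-k}$ meets $R_s$ is independent of $\Omega_{s-k-1}$, so
$$P_s\ge P_{s-1}-\sum_{k=1}^s\eta_kP_{s-k-1}.$$
Suppose that $P_j\ge rP_{j-1}$ for all $0\le j<s$. Then $P_{s-k-1}\le r^{-k}P_{s-1}$, and (4.2) gives $P_s\ge rP_{s-1}$. Hence $P_s\ge r^s$ for all $s$. By Cauchy–Schwarz,
$$r^{2s}\le\widetilde{\mathbb P}(\Omega_s)^2\le\mathbb P(\Omega_s)\big(M(2\theta)/M^2\big)^s\le\mathbb P(\Omega_s)e^{C\mu s}.$$
This proves (4.1).

Let $K=2C_1+1$, and assume $c_0\le1/K$. We have $W_s(p_{K\mu})\le g_{p_{K\mu}}e^{-K\mu s}$. Cauchy–Schwarz for the power series $W_s$ gives
$$W_s\big(p_\mu^2/p_{K\mu}\big)\ge\frac{W_s(p_\mu)^2}{W_s(p_{K\mu})}\ge\frac{e^{\mu s}}{g_{p_{K\mu}}}.$$
Letting $s\to\infty$ shows that $\chi$ is infinite at $p_\mu^2/p_{K\mu}$. Therefore $p_c\le p_\mu^2/p_{K\mu}$. By Proposition 4,
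$$\log(p_c/p_\mu)\le\log(p_\mu/p_{K\mu})=F(\mu)-F(K\mu)+O(\mu^2)=O(\mu^2),$$
where we used that $|F'|\le C\varepsilon$ and that $\varepsilon$ is decreasing. The second claim follows from Proposition 4. ∎

By (3.1), Proposition 5 applies to
$$\mu_*=C_*\times\begin{cases}\beta^{2/(8-d)}&d\le5,\\ \beta\log L&d=6,\\ \beta&d\ge7,\end{cases}$$
where $C_*$ is a large constant.

**Proof of (a).** For $d\ge5$, we have $F(0)=O(\beta)$ and
$$|F(0)-F(\mu_*)|\le C\int_0^{\mu_*}\varepsilon(\mu)\,d\mu\le C\mu_*\varepsilon(\mu_*)\le C\mu_*^2.$$
Hence $ep_c=1+F(0)+O(\mu_*^2)$, which is (1.2). Since $\sum_kk^{1-d/2}<\infty$ and $\mu_*^2=O(L^{-d-1})$, (2.2) gives (1.1). ∎

**Proof of (b).** For $d=4$, we have $\mu_*\asymp L^{-2}$. By (2.2),
$$F(\mu_*)=\frac{\gamma\beta}2\big(1+O(1/L)\big)\sum_{k\ge1}\frac{e^{-\mu_*k}}k+O(\beta)=\gamma\beta\log L+O(\beta).$$
Since $\mu_*^2=O(\beta)$, Proposition 5 finishes the proof. ∎

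## 5. The crossover function for $d\le3$

From now on $d\le3$. Put
$$m=(\gamma\beta)^{-4/(8-d)},\qquad f=\log(ep_c).$$
Then $N\asymp m^{2-d/4}$ and $\mu_*\asymp m^{-1/2}$. Part (c) says that $mf\to\kappa_d$. Since $|F(\mu_*)|\le C\beta\mu_*^{d/2-2}\le C/m$, Proposition 5 gives
$$|f|\le C/m,\qquad\log(p_c/p_{\mu_*})\le C/m.\tag{5.1}$$

Let $r_n$ be the number of clusters that contain $0$ and have $n-1$ edges. Define $Z_n$ by
$$r_n=N^{n-1}\frac{n^{n-1}}{n!}Z_n\asymp(eN)^{n-1}n^{-3/2}Z_n.\tag{5.2}$$
Thus $f=-\limsup_nn^{-1}\log Z_n$. Superscripts $\mathrm T$ and $\mathrm A$ distinguish trees from animals.

### Definition of the limit

For $\sigma\in\mathbb S_{2k}$, orient the edges arbitrarily. Let $\iota_{ie}\in\{0,\pm1\}$ be the signed indicator that the path from leaf $2i-1$ to leaf $2i$ uses the edge $e$. For $x\in[0,\infty)^{E_\sigma}$, write $|x|=\sum_ex_e$ and define the $k\times k$ matrix
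$$Q_\sigma(x)_{ij}=\sum_ex_e\iota_{ie}\iota_{je}.$$
Let $l_i(x)$ be the sum of $x_e$ over the edges incident to leaf $2i-1$ or leaf $2i$. These edges lie on the $i$th path only. Hence $Q_\sigma(x)-\operatorname{diag}(l_i(x))$ is positive semidefinite.

Set $\mathcal M_0=1$ and
$$\mathcal M_k=2^{-k}\sum_{\sigma\in\mathbb S_{2k}}\int_{(0,\infty)^{E_\sigma}}\frac{|x|e^{-|x|^2/2}}{(\det Q_\sigma(x))^{d/2}}\,dx,\qquad\Phi_d(t)=\sum_{k\ge0}\frac{(-t)^k}{k!}\mathcal M_k.\tag{5.3}$$

The function $\Phi_d$ is entire. Indeed, $\mathcal M_1$ is finite. For $k\ge2$, use $\det Q_\sigma\ge\prod_il_i$ and Dirichlet's integral. With $b=(4-d/2)k-3$, each integral in (5.3) is at most
$$\frac{\Gamma(2-d/2)^k}{\Gamma(b)}\int_0^\infty s^be^{-s^2/2}\,ds\le C^kk^{-(2-d/4)k}.$$
There are at most $C^kk^{2k}$ shapes, so $\mathcal M_k\le C^kk^{dk/4}$, and $d/4<1$.

Define
$$\psi(a)=\Phi_d(a^{2-d/4}),\qquad\kappa_d=\liminf_{a\to\infty}\Big(-\frac1a\log\psi(a)\Big).\tag{5.4}$$

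**Proposition 6.** The function $\psi$ is nonnegative and nonincreasing, and $\psi(1)<1$. For both models and every fixed $a_0$,
$$\max_{1\le n\le a_0m}|Z_n-\psi(n/m)|\to0\qquad(L\to\infty).$$

*Proof.* Constants in this proof may depend on $k$ and $a_0$.

Let $\mathsf T$ be a uniform labelled tree on $\{1,\dots,n\}$. Let $\phi$ map its vertices to $\mathbb Z^d$, with $\phi(1)=0$ and independent increments of law $D$ along the edges. A *collision* is an unordered pair of distinct vertices with the same image. Let $X$ be the number of collisions.

There are $n^{n-2}N^{n-1}$ pairs $(\mathsf T,\phi)$. Each $n$-vertex lattice tree containing $0$ comes from exactly $(n-1)!$ injective ones. Hence $Z_n^{\mathrm T}=\mathbb P(X=0)$.

The *type* of a tuple of vertices is the isomorphism class of the marked subtree that it spans. Each type is represented by a shape $\sigma$ and integer lengths $\ell_e\ge0$. If all the lengths are positive, this representation is unique.

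By Cayley's forest formula, a given tree on $s$ of the labels is contained in $\mathsf T$ with probability $sn^{1-s}$. So the expected number of tuples of a given type with $s=|\ell|+1$ vertices is
$$\nu_n(s)=ns\,\frac{n(n-1)\cdots(n-s+1)}{n^s}\le ns\,e^{-s(s-1)/(2n)}.\tag{5.5}$$
If $s/\sqrt n\to y>0$, then $\nu_n(s)\sim n^{3/2}ye^{-y^2/2}$.

By compactness, it suffices to treat sequences with $n/m\to a\in[0,a_0]$. By (5.5),
$$\mathbb EX\le\sum_{s\ge2}\nu_n(s)u_{s-1}\le C\beta n^{2-d/4},$$
which settles the case $a=0$ for trees. Now let $a>0$ and $t=a^{2-d/4}$, so that $\gamma\beta n^{2-d/4}\to t$.

**Step 1: disjoint collisions.** Let $X_k$ be the number of sets of $k$ vertex-disjoint collisions. Then
$$2^kk!\,\mathbb EX_k=\sum\nu_n(|\ell|+1)\,P_{\sigma,\ell}.\tag{5.6}$$
The sum is over the types of $2k$ distinct vertices, and $P_{\sigma,\ell}$ is the probability that marks $2i-1$ and $2i$ collide for every $i$.

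Fourier inversion gives
$$P_{\sigma,\ell}=(2\pi L)^{-dk}\int_{[-\pi L,\pi L]^{dk}}\prod_e\varphi_L\Big(\sum_i\iota_{ie}\theta_i\Big)^{\ell_e}d\theta.$$
Suppose that $\ell/\sqrt n\to x\in(0,\infty)^{E_\sigma}$, and substitute $\theta_i=n^{-1/4}\theta_i'$. By (2.1), the integrand tends to $\exp\big(-\frac12\sum_{i,j}Q_\sigma(x)_{ij}\,\theta_i'\cdot\Sigma\theta_j'\big)$. Keeping only the leaf edges bounds it, for large $n$, by $\prod_i(1+c_x|\theta_i'|^2)^{-d}$ with $c_x>0$. Hence
$$P_{\sigma,\ell}\sim(\gamma\beta)^kn^{-dk/4}(\det Q_\sigma(x))^{-d/2}.$$

We also have the uniform bound
$$P_{\sigma,\ell}\le C\beta^k\prod_i(1+l_i(\ell))^{-d/2}.\tag{5.7}$$
To see this, note that the steps on the leaf edges of pair $i$ affect only the $i$th constraint. Integrating over these steps gives a factor at most $u_{l_i}$ for each pair with $l_i\ge1$. For the remaining constraints, reveal the positions one at a time, outward from a root. The later vertex of each pair must land on a prescribed site, which has conditional probability at most $1/N$.

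Write (5.6) as an integral by putting $\ell_e=\lfloor\sqrt n\,x_e\rfloor$, and keeping one representation of each type. By (5.5) and (5.7), the integrand is dominated by
$$Ce^{-c|x|^2}\prod_il_i(x)^{-d/2}\quad(k\ge2),\qquad Ce^{-cx^2}x^{-1/2}\quad(k=1).$$
These functions are integrable because $d<4$. Since $\sigma$ has $4k-3$ edges, dominated convergence gives
$$\mathbb EX_k\to t^k\mathcal M_k/k!.$$

**Step 2: overlapping collisions.** Three distinct vertices span a tree with arms of lengths $i\le j\le l$, where $j\ge1$. They have the same image with probability at most $u_ju_l$. By (5.5), the probability that some such triple exists is at most
$$Cn\sum_{l\ge1}l\,e^{-l^2/(2n)}u_l\sum_{j=1}^l(j+1)u_j\le C\beta^2n^{3-d/2}=O(1/n).$$
Outside this event, $X_k=\binom Xk$.

The collision graph is a disjoint union of cliques, so its degrees are at most $\sqrt{2X}$. Choosing collisions greedily gives $k!X_k\ge(X-2k\sqrt{2X})_+^k$. By Step 1, every moment of $X$ is therefore bounded. Cauchy–Schwarz now gives $\mathbb E\binom Xk\to t^k\mathcal M_k/k!$.

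For $y\in[0,1]$, the partial sums of $\sum_k(-y)^k\binom Xk$ bound $(1-y)^X$ alternately from above and below. As $\Phi_d$ is entire, it follows that
$$\mathbb E(1-y)^X\to\Phi_d(yt).$$
Taking $y=1$ gives $Z_n^{\mathrm T}\to\psi(a)$. Varying $y$ shows that $\Phi_d$ is nonnegative and nonincreasing on $[0,\infty)$. Since $\Phi_d'(0)<0$, we get $\psi(1)<1$.

**Step 3: animals.** We *unfold* an animal that contains $0$ and has $n-1$ edges. Take a breadth-first spanning tree rooted at $0$. Replace each remaining edge $\{x,y\}$ by a new leaf attached to $x$ and mapped to $y$. The result is a rooted $n$-vertex tree with a map onto the animal that is bijective on edges.

Each non-root vertex is identified by the image of its parent edge. So the $(n-1)!$ labellings with root $1$ give distinct pairs $(\mathsf T,\phi)$. If the animal has a cycle, each of these pairs has a collision between vertices whose depths differ by at most 2.

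The root and two such vertices span a tree with $s$ vertices. Given $s$ and the distance $j$ between the two vertices, there are at most three possible types. By (5.5),
$$0\le Z_n^{\mathrm A}-Z_n^{\mathrm T}\le3\sum_s\frac{\nu_n(s)}n\sum_{1\le j<s}u_j\le C\beta n^{(7-d)/4}\le Cm^{-1/4}.$$
Here we used $\sum_{j<s}j^{-d/2}\le Cs^{(3-d)/2}$. ∎

**Proposition 7.** We have $\Phi_2(t)=\mathbb Ee^{-t\mathcal B}$. Hence $\kappa_2=2^{-1/3}\xi_1$.

*Proof.* Let $c_{n,k}$ be the number of connected graphs on $\{1,\dots,n\}$ with $n-1+k$ edges. Count them by adding $k$ edges to a labelled tree and dividing by the number of spanning trees of the resulting graph.

By the cycle form of the matrix-tree theorem, that number is the Gram determinant of the $k$ fundamental cycles. If the endpoints of the added edges have type $(\sigma,\ell)$, it equals $\det(I+Q_\sigma(\ell))$. Thus
$$2^kk!\,\frac{c_{n,k}}{n^{n-2}}=\sum\frac{\nu_n(|\ell|+1)}{\det(I+Q_\sigma(\ell))}.$$
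The sum is over the types whose $k$ pairs are distinct non-edges. These include all types with every $\ell_e\ge2$.

We have $\det(I+Q_\sigma(\ell))\ge\prod_i(1+l_i(\ell))$. So the dominated convergence argument following (5.7) applies with $d=2$, and gives
$$c_{n,k}\sim n^{n-2+3k/2}\mathcal M_k/k!.$$
By (E2), $\mathcal M_k=\mathbb E\mathcal B^k$. Both claims now follow from (E3), because $\psi(a)=\Phi_2(a^{3/2})$. ∎

## 6. Proof of (c)

Proposition 6 concerns clusters of size comparable to $m$, whereas $f$ is defined by letting the size tend to infinity at fixed $L$. We connect the two by cutting and gluing, with losses that are uniform in $L$.

**Proposition 8.** $\liminf_{L\to\infty}mf^{\mathrm A}\ge\kappa_d$.

*Proof.* Unfold an animal with $n-1$ edges and take a centroid of the unfolded tree. Each branch at the centroid has at most $n/2$ edges. While there are at least four groups of branches, merge the two smallest. This leaves three groups, possibly empty, each with at most $n/2$ edges. Their images are edge-disjoint animals with a common vertex.

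An animal with $n-1$ edges has at most $n$ translates containing $0$. Therefore
$$r_n\le n\sum r_{n_1}r_{n_2}r_{n_3},$$
where the sum is over $1\le n_1\le n_2\le n_3\le n/2+1$ with $\sum_i(n_i-1)=n-1$.

These conditions force $n_2,n_3\ge n/4$. They leave at most $n_1/2+1$ choices of $(n_2,n_3)$ for each $n_1$. Hence $\sum(n_1n_2n_3)^{-3/2}\le Cn^{-5/2}$, and (5.2) gives
$$Z_n^{\mathrm A}\le C_2\max Z_{n_1}^{\mathrm A}Z_{n_2}^{\mathrm A}Z_{n_3}^{\mathrm A}\tag{6.1}$$
with an absolute constant $C_2\ge1$.

Fix a real $\kappa<\kappa_d$, and put $\zeta_n=e^{\kappa(n-1)/m}Z_n^{\mathrm A}$. Then $\zeta_n$ also satisfies (6.1). The number $K=1+\sup_{a\ge0}e^{\kappa a}\psi(a)$ is finite. Fix $a_0\ge1$. By Proposition 6, for large $L$ we have $\zeta_j\le K$ for all $j\le a_0m$.

Starting from any $n$, apply (6.1) repeatedly until all indices are at most $a_0m$. Each application preserves $\sum(n_i-1)$ and increases the number of indices with $n_i-1\ge a_0m/5$. So there are $J\le5n/(a_0m)$ applications, and $\zeta_n\le C_2^JK^{2J+1}$. Letting $n\to\infty$,
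$$mf^{\mathrm A}\ge\kappa-5a_0^{-1}\log(C_2K^2).$$
Now let $L\to\infty$, then $a_0\to\infty$, and then $\kappa\uparrow\kappa_d$. ∎

**Proposition 9.** $\limsup_{L\to\infty}mf^{\mathrm T}\le\kappa_d$.

*Proof.* We consider only trees, and write $|T|=|V_T|$. Since $Z_n\le1$, we have $f\ge0$. Let $\sum'$ denote a sum over translation classes of trees. For $a\ge1$, put
$$Y(a)=m^{3/2}{\sum_{am\le|T|<2am}}'w_{p_c}(T)\ \asymp\ m^{3/2}\sum_{am\le n<2am}n^{-5/2}e^{fn}Z_n.\tag{6.2}$$
We will show that $Y(a)\le Ca^7$. All constants below are independent of $a$ and $L$.

Let $B=\{x\in\mathbb Z^d:\|x\|\le2L\}$. For a finite set $S$, define
$$I_q(S)=N^{-1}\sum_x|S\cap(x+B)|^q.$$
Then $I_1(S)\le C|S|$. Call a tree in (6.2) *good* if, for a large constant $C_3$,
$$\operatorname{diam}T\le C_3a\sqrt m\qquad\text{and}\qquad I_3(V_T)\le C_3a^3N^2/m.$$
The diameter is measured in the graph distance of $T$.

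**Step 1: good trees contribute at least $Y(a)-2$.** By the labelled-tree representation, (E1) and (5.1), the trees violating the diameter bound contribute at most $C\exp(Ca-cC_3^2a)$ to $Y(a)$. This is at most 1 for large $C_3$.

For the second condition we work at $p_\mu$ with $\mu=\mu_*$. There $g\le C$, $\|G\|_1\le C/\mu$, $N\mu^2\ge1$, and
$$\|H\|_2^2\le C\beta\mu^{d/2-2}\le C\mu^2.$$
Put $[h]=\max(\|h\|_2,\|h\|_\infty/\mu)$. Writing $G=\delta+H$ and using Young's inequality gives
$$[G*\mathbf 1_B]\le C\mu N,\qquad[G*(hh')]\le C\mu\,[h][h'],\qquad\|G*(hh')\|_1\le C\mu^{-1}[h][h'].$$

For $q\ge2$,
$${\sum_T}'\,|T|\,N I_q(V_T)\,w_{p_\mu}(T)=\sum_{x_0\in\mathbb Z^d}\ \sum_{x_1,\dots,x_q\in B}\tau_{q+1}(x_0,\dots,x_q).$$
Apply (2.3), and root each shape at the leaf $x_0$. The contribution of a shape is the $\ell^1$ norm of a function built from $q$ copies of $G*\mathbf 1_B$ by $q-1$ operations $(h,h')\mapsto G*(hh')$. It is therefore at most $C^qN^q\mu^{2q-3}$. There are at most $(2q)^{q-1}$ shapes, so
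$${\sum_{|T|\ge m}}'I_q(V_T)\,w_{p_\mu}(T)\le m^{-1/2}(C_4qN/m)^{q-1}.$$

By (5.1), $w_{p_c}(T)\le e^{C_5a}w_{p_\mu}(T)$ when $|T|<2am$. Take $q=\lceil C_5a\rceil+3$. By Markov's inequality, the trees with $I_q(V_T)>m(eC_4qN/m)^{q-1}$ contribute at most 1 to $Y(a)$. For all other trees, Hölder's inequality gives
$$I_3\le I_1^{1-2/(q-1)}I_q^{2/(q-1)}\le Ca^3N^2/m.$$
This completes Step 1.

**Step 2: gluing.** If $x-x'\in\Lambda$, then $x$ and $x'$ lie together in at least $N$ translates of $B$. So Hölder's inequality gives, for finite sets $S,S'$,
$$\#\{(x,x')\in S\times S':x-x'\in\Lambda\}\le I_1(S)^{1/2}I_3(S)^{1/6}I_3(S')^{1/3}.\tag{6.3}$$

Let $T_1,T_2$ be good, and let $k=\max(1,\lfloor c_1m/a^3\rfloor)$ for a small constant $c_1$. Let $S_1$ consist of the $k$ lexicographically largest vertices of $T_1$, and $S_2$ of the $k$ smallest vertices of $T_2$. Choose $v_1\in S_1$, $v_2\in S_2$, and one of the $N/2$ lexicographically positive $y\in\Lambda$. Translate $T_2$ so that $v_2$ lands on $v_1+y$, and add the edge $\{v_1,v_1+y\}$.

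By the ordering, any intersection of the two trees involves a vertex of $S_1$ or $S_2$. If $k=1$, there is no intersection. If $k>1$, then for each $(v_1,v_2)$, (6.3) bounds the number of $y$ that cause an intersection by
$$Ck^{1/2}(a^3N^2/m)^{1/2}\le N/4,$$
provided $c_1$ is small. So at least $k^2N/4$ choices produce a lattice tree. Its size lies in $[2am,4am)$, and its weight is $(p_c/N)\,w_{p_c}(T_1)\,w_{p_c}(T_2)$.

The glued tree and the oriented new edge determine all the choices. The new edge has at least $am$ vertices on each side. In a tree with fewer than $4am$ vertices, the edges with this property form a subtree with at most three leaves. Their number is thus at most twice the diameter, which is at most $Ca\sqrt m$.

Since $p_c\ge1/e$ and $k\ge cm/a^3$, we obtain
$$Y(2a)\ge c\,m^{3/2}\,\frac{k^2}{a\sqrt m}\,m^{-3}\,(Y(a)-2)_+^2\ge c\,a^{-7}(Y(a)-2)_+^2.\tag{6.4}$$

**Step 3: iteration.** Put $\bar Y(a)=Y(a)/(C_6a^7)$ with $C_6$ large. By (6.4), if $\bar Y(a)>1$ then $\bar Y(2a)\ge\bar Y(a)^2$. In that case $Y(2^ja)$ grows exponentially in $2^j$ at fixed $L$. This is impossible, because $p_c$ is the radius of convergence. Hence $Y(a)\le C_6a^7$.

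Let $\bar\kappa=\limsup_Lmf$, which is finite by (5.1). In (6.2), keep only the terms with $am\le n<(a+1)m$, and apply Proposition 6. This gives
$$\psi(a+1)\le Ca^{10}e^{-\bar\kappa a}\qquad(a\ge1).$$
Therefore $\kappa_d\ge\bar\kappa$. ∎

**End of the proof of (c).** Every tree is an animal, so $f^{\mathrm A}\le f^{\mathrm T}$. Propositions 8 and 9 then show that $mf\to\kappa_d$ for both models. By (5.1), $\kappa_d$ is finite.

It remains to show that $\kappa_d>0$. Consider trees at $p=1/e$. Since $\sum_{n\ge1}n^{n-1}e^{-n}/n!=1$ and $\psi(1)<1$, Proposition 6 gives
$$1-pg_p=\sum_{n\ge1}\frac{n^{n-1}e^{-n}}{n!}(1-Z_n^{\mathrm T})\ge c\sum_{m\le n\le2m}n^{-3/2}\ge c\,m^{-1/2}.$$
Lemma 2 then gives $f^{\mathrm T}\ge c/m$, so $\kappa_d>0$.

Finally, $ep_c=e^f=1+(\kappa_d+o(1))/m$, and $\kappa_2$ was computed in Proposition 7. ∎
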